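\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\jt}{\langle t\rangle}

\begin{document}

\title[Power-saving remainders in Kesten's theorem]{Power-saving remainders in Kesten's theorem for irreducible and block triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be the stationary solution of $W_n=A_nW_{n-1}+B_n$ in $\R^d$, $d\ge2$. For strongly irreducible and proximal matrices we prove that $\P(|W|>x)=cx^{-\alpha}+O(x^{-\alpha-\delta})$ for some $\delta>0$. No density or Diophantine condition is needed. The coefficients may even take finitely many values, although the corresponding statement in dimension one is false. For non-resonant block triangular matrices the constant $c$ is replaced by a polynomial in $\log x$, with the same remainder. Both results rest on a spectral gap for the transfer operators that is uniform in the frequency and holds at every positive exponent.

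\smallskip\noindent
{\it Key words.} Stochastic recurrence equation, Kesten's theorem, second order regular variation, triangular matrix, Dolgopyat estimate, GARCH.
\end{abstract}
\subjclass[2020]{Primary 60H25, 60B20, 60G70; Secondary 37C30, 62M10}
\maketitle

\section{Introduction}

Let $(A_n,B_n)_{n\in\mathbb Z}$ be i.i.d.\ copies of a pair $(A,B)$ consisting of a random $d\times d$ matrix and a random vector. Our subject is the stationary solution of the stochastic recurrence equation (SRE)
\begin{equation}\label{sre}
W_n=A_nW_{n-1}+B_n .
\end{equation}
Its marginal $W$ solves $W\stackrel d=AW+B$, with $W$ independent of $(A,B)$. Kesten \cite{Ke} discovered that $W$ typically has a power tail,
\begin{equation}\label{kesten}
\P(|W|>x)\sim cx^{-\alpha},\qquad x\to\infty .
\end{equation}
Goldie \cite{Go} gave the standard treatment for $d=1$. Invertible matrices were treated in \cite{AM,BDGHU,GL}; Guivarc'h and Le Page \cite{GL} need only strong irreducibility, proximality and moment conditions. The monograph \cite{BDM} describes the theory and its uses.

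Triangular matrices are reducible, and for them \eqref{kesten} can fail \cite{DMS,DZ,MS}. Damek and Matsui \cite{DM} studied the $2\times2$ case. When the two diagonal entries have the same index and differ in modulus, they found a tail of order $x^{-\alpha}\log x$. When the entries coincide, they found other powers of the logarithm.

These are all first order statements. Data are observed at finite thresholds, and there the bias of tail and quantile estimators is governed by the remainder (see \cite{Dr}). The issue is sharper for triangular matrices, where a leading term $x^{-\alpha}\log x$ may exceed the next one only by a logarithm. Power-saving remainders are known for $d=1$ \cite{Go} and for similarities \cite{BDP}, under smoothness assumptions on the law. To our knowledge, no rate in \eqref{kesten} was known under the conditions of \cite{GL}.

We prove that those conditions already imply
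\begin{equation}\label{intro1}
\P(|W|>x)=cx^{-\alpha}+O(x^{-\alpha-\delta})
\end{equation}
as soon as $d\ge2$ (Theorem \ref{thm:irr}). For block triangular matrices of any size we obtain
\begin{equation}\label{intro2}
\P(|W|>x)=x^{-\alpha}Q(\log x)+O(x^{-\alpha-\delta})
\end{equation}
with a polynomial $Q$ (Theorem \ref{thm:block}). The norm may be replaced by a coordinate, a portfolio, or a minimum of coordinates. One consequence is a second order tail estimate for GARCH processes of arbitrary order (Corollary \ref{cor:garch}).

The main step is a uniform spectral gap for the transfer operators $P_{s+\ii t}$ as $|t|\to\infty$ (Theorem \ref{thm:gap}). The closest earlier results concern the unweighted walk, that is, $s$ equal or close to $0$. Boyer \cite{Bo} bounded the resolvent polynomially on the imaginary axis. Li \cite{Li} proved a uniform gap near that axis for split semisimple groups, using sum-product estimates. For recent limit theorems that relax irreducibility or proximality, see \cite{BM,GQX}. Kesten's theorem requires $s=\alpha$, where the change of measure destroys independence. Our estimate holds for every $s>0$ and has no splitness assumption.

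The idea of seeking cancellation between directions at distance $1/|t|$ is due to Dolgopyat \cite{Do}; see also \cite{Na,DJ}, and \cite{DeMS} for Anosov groups. Overlapping conformal contractions of the line were handled in \cite{ARW,BS}. In our setting the matrices need not contract, their action is not conformal, and no doubling property is available. We use two facts in their place:
\begin{itemize}
\item the directions where no cancellation occurs form a set that contains no pair at distance of order $1/|t|$ (Lemma \ref{lem:cancel});
\item with high probability, the weighted walk leaves any prescribed sequence of such sets at least $c\log|t|$ times (Lemma \ref{lem:sparse}).
\end{itemize}
The passage from the operators to the tail uses Goldie's implicit renewal identity in Mellin form, an idea also found in \cite{BDGHU}.

Section \ref{sec:model} introduces the model and the operators, and Section \ref{sec:main} states the results. The spectral gap is proved in Section \ref{sec:gap} and the tail estimates in Section \ref{sec:tails}. Section \ref{sec:garch} treats GARCH processes. A list of symbols precedes the references.

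Throughout, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ the operator norm, and $\jt=1+|t|$. Positive constants $C,c$ depend only on the law of $(A,B)$ and on parameters already fixed, and may change from line to line. For invertible $g$ with singular values $\sigma_1\ge\sigma_2\ge\dots$ we put
\[
\tau(g)=\frac{\sigma_2}{\sigma_1}=\frac{\|\wedge^2g\|}{\|g\|^2},\qquad D(g)=\|g\|\,\|g^{-1}\| .
\]
The distance between directions is $\rho(y,y')=|y\wedge y'|/(|y||y'|)$.

\section{Stochastic recurrence equations and transfer operators}\label{sec:model}

\subsection{The model}
The matrix $A$ is real and block upper triangular, with square diagonal blocks $A^{(1)},\dots,A^{(p)}$. The case $p=1$ is allowed, so this is no restriction. Write
\[
\Pi_{j,i}=A_j\cdots A_{i+1},\qquad \Pi_n=\Pi_{n,0},\qquad
\kappa(s)=\lim_{n\to\infty}\big(\E\|\Pi_n\|^s\big)^{1/n}.
\]
Define $\Pi_n^{(i)}$ and $\kappa_i\le\kappa$ in the same way from $A^{(i)}$. Let $\Gamma$ be the semigroup generated by the support of $A$.

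\subsection{Stationarity}
We fix $\alpha,\eta>0$ and use the following conditions.
\begin{itemize}
\item[{[A1]}] $\kappa(\alpha)=1$, and $\kappa(s)<1$ for $0<s<\alpha$.
\item[{[A2]}] $\E\|A\|^{\alpha+\eta}+\E|B|^{\alpha+\eta}<\infty$.
\end{itemize}
They imply that $W=\sum_{n\ge1}A_1\cdots A_{n-1}B_n$ converges, that its law is the unique stationary law, and that $\E|W|^s<\infty$ for $0<s<\alpha$.

\subsection{Transfer operators}
Put $\eps=\min(1,\eta/2,\alpha/4)$, and let $z=s+\ii t$ with $\alpha/2\le s\le\alpha+\eps$. A function $f$ on $\R^d$ is \emph{$z$-homogeneous} if $f(0)=0$ and $f(\lambda x)=\lambda^zf(x)$ for $\lambda>0$. For such $f$ let
\begin{gather*}
Pf(x)=\E f(Ax),\qquad \|f\|_\infty=\sup_{|x|=1}|f(x)|,\\
[f]=\sup_{x\ne x'}\frac{|f(x)-f(x')|}{\max(|x|,|x'|)^{s-\eps}|x-x'|^\eps}.
\end{gather*}
Restriction to the unit sphere turns $P$ into an operator $P_z$ on the H\"older space $\cH=C^\eps(S^{d-1})$. The elementary inequality
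\begin{equation}\label{elem}
|a^z-b^z|\le C\jt^\eps\max(a,b)^{s-\eps}|a-b|^\eps,\qquad a,b\ge0,
\end{equation}
and the definitions give
\begin{equation}\label{norms}
c\|f\|_\cH\le[f]\le C\jt^\eps\|f\|_\cH,\qquad [P^nf]\le \E\|\Pi_n\|^s\,[f].
\end{equation}
A locally bounded family of elements of $\cH$, or of operators on $\cH$, that is pointwise holomorphic is holomorphic in norm, by Cauchy's formula. In particular $z\mapsto P_z$ is holomorphic.

The next lemma is a form of the Doeblin--Fortet inequality (compare \cite{GL}).

\begin{lemma}\label{lem:DF}
For $z$-homogeneous $f$,
\[
[P^nf]\le \E\big(\|\Pi_n\|^{s-2\eps}\|\wedge^2\Pi_n\|^\eps\big)\,[f]+C\jt^\eps\,\E\|\Pi_n\|^s\,\|f\|_\infty .
\]
\end{lemma}
\begin{proof}
Let $g=\Pi_n$. By symmetry assume $|gx|\ge|gx'|$ and $gx\neq0$. Write $gx'=\lambda gx+\zeta$ with $\zeta\perp gx$. Then $|\lambda|\le1$ and
\[
|\zeta|\,|gx|\le\|\wedge^2g\|\,|x|\,|x-x'|,\qquad |1-\lambda|\,|gx|\le\|g\|\,|x-x'| .
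\]
We have $|f(gx')-f(\lambda gx)|\le[f]\,|gx|^{s-\eps}|\zeta|^\eps$. Also
\[
|f(\lambda gx)-f(gx)|\le C\jt^\eps\|f\|_\infty|gx|^s|1-\lambda|^\eps ,
\]
by \eqref{elem} if $\lambda\ge0$, and trivially if $\lambda<0$. Add the two bounds and take expectations.
\end{proof}

We combine this with Hennion's theorem \cite{He}: if $T$ is bounded on $\cH$ and $\|T^nf\|_\cH\le r_n\|f\|_\cH+C_n\|f\|_\infty$ for all $n$, then the essential spectral radius of $T$ is at most $\liminf r_n^{1/n}$.

We say that $A$ has \emph{property} (D) if for every $t_0>0$ there are $C,c>0$ such that
\begin{equation}\label{D}
\|P_z^n\|_\cH\le C\jt^Ce^{-cn},\qquad n\ge0,
\end{equation}
whenever $s=\alpha$ and $|t|\ge t_0$. By \eqref{norms}, it makes no difference if the norm $[\,\cdot\,]$ is used here.

\begin{lemma}\label{lem:strip}
If $A$ has property {\rm(D)}, then for every $t_0>0$ there is $\delta>0$ such that \eqref{D} holds, with new constants, for $|s-\alpha|\le\delta$ and $|t|\ge t_0$.
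\end{lemma}
\begin{proof}
Consider the disc of a fixed small radius about $\alpha+\ii t$. On this disc the subharmonic function $\log\|P_z^n\|_\cH$ is at most $C+C\log\jt+Cn$, by \eqref{norms}. On the vertical diameter it is at most $C+C\log\jt-cn$. In either half-disc, the harmonic measure of the diameter tends to $1$ as the base point approaches the centre. The two-constants theorem gives the claim.
\end{proof}

\section{Main results}\label{sec:main}

The following conditions will be imposed on a matrix or on a diagonal block. The first is that of \cite{GL}.

\medskip\noindent
{\bf $\mathcal I(\alpha)$: irreducibility and proximality.}
\begin{itemize}
\item $A$ has size at least $2$, is a.s.\ invertible, and $\E\|A\|^\alpha\|A^{-1}\|^\eta<\infty$.
\item No finite union of nonzero proper subspaces is a.s.\ invariant under $A$.
\item Some product of invertible matrices from the support of $A$ has an algebraically simple eigenvalue that is larger in modulus than all the others.
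\end{itemize}
{\bf $\mathcal C(\alpha)$: Cram\'er's condition.}
\begin{itemize}
\item $A$ is a scalar and $\limsup_{|t|\to\infty}\big|\E|A|^{\alpha+\ii t}\big|<1$.
\end{itemize}

\medskip
A \emph{gauge} is a $1$-Lipschitz, positively $1$-homogeneous function $h:\R^d\to[0,\infty)$. Examples are $|x|$, $\langle y,x\rangle^+$ with $|y|=1$, and $\min_ix_i^+$.

\begin{theorem}\label{thm:irr}
Assume {\rm[A1]}, {\rm[A2]} and that $A$ satisfies $\mathcal I(\alpha)$. There are $C,\delta>0$ such that, for every gauge $h$ and some $c_h\ge0$,
\[
\big|\P(h(W)>x)-c_hx^{-\alpha}\big|\le Cx^{-\alpha-\delta},\qquad x\ge1 .
\]
If no $w\in\R^d$ satisfies $Aw+B=w$ a.s., then $c_{|\cdot|}>0$.
\end{theorem}

\begin{remark}
(i) When $c_h>0$, the bias of Hill's estimator at threshold $x$ decays polynomially:
\[
\E\big[\log(h(W)/x)\,\big|\,h(W)>x\big]=\alpha^{-1}+O(x^{-\delta}).
\]
There is also a local form of Kesten's theorem. For $0<\theta<\delta$,
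\[
\P(x<h(W)\le x+x^{1-\theta})\sim\alpha c_hx^{-\alpha-\theta}.
\]

(ii) For $d=1$, non-arithmeticity does not give such a remainder. Let $A\ge0$ take finitely many values, with $\P(A=0)>0$ and $\E A^\alpha=1$, and let $B=\mathbf 1_{\{A=0\}}$. Then $\E W^z=\P(A=0)/(1-\E A^z)$ for $0<s<\alpha$. Choose $t_k\to\infty$ with $a^{\ii t_k}\to1$ for all positive values $a$ of $A$. By Hurwitz's theorem, $1-\E A^z$ has zeros at points $\alpha+\ii t_k+o(1)$. On the other hand, \eqref{intro1} or \eqref{intro2} would make $\E W^z$ holomorphic for $0<s<\alpha+\delta$, $z\ne\alpha$. So neither holds.
\end{remark}

We turn to several blocks. Call $A^{(i)}$ \emph{critical} if $\kappa_i(\alpha)=1$, and let $q$ be the number of critical blocks.
\begin{itemize}
\item[{[A3]}] Each critical block satisfies $\mathcal I(\alpha)$ or $\mathcal C(\alpha)$.
\item[{[A4]}] If $i\ne j$ are critical, there is $g\in\Gamma$ whose diagonal blocks $g^{(i)}$ and $g^{(j)}$ have different spectral radii.
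\end{itemize}
For two scalar blocks, the non-resonance condition [A4] says that $\P(|A^{(i)}|\ne|A^{(j)}|)>0$. No condition is placed on signs, and the remaining blocks are subject only to [A1] and [A2].

\begin{theorem}\label{thm:block}
Assume {\rm[A1]--[A4]}. There are $C,\delta>0$ such that, for every gauge $h$ and some polynomial $Q_h$ of degree at most $q-1$,
\[
\big|\P(h(W)>x)-x^{-\alpha}Q_h(\log x)\big|\le Cx^{-\alpha-\delta},\qquad x\ge1 .
\]
If $W$ is not concentrated on an affine hyperplane, then $Q_{|\cdot|}\not\equiv0$.
\end{theorem}

\begin{remark}
Consider the $2\times2$ model of \cite[Theorem 3.4]{DM}, with both diagonal entries satisfying Cram\'er's condition. For the first coordinate $W^{(1)}$ we get
\[
\P(\pm W^{(1)}>x)=x^{-\alpha}(c_\pm\log x+c'_\pm)+O(x^{-\alpha-\delta}),
\]
where \cite{DM} gives the first term. Condition [A4] cannot be dropped, because \cite[Theorem 3.3]{DM} exhibits non-integer powers of $\log x$ for equal diagonal entries. We do not treat such resonances or non-proximal critical blocks, and we do not obtain an explicit $\delta$.
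\end{remark}

Both theorems depend on the following estimate.

\begin{theorem}\label{thm:gap}
Let $A$ satisfy $\mathcal I(\alpha)$, $\E\|A\|^{\alpha+\eta}<\infty$ and $\kappa(\alpha)=1$. For every $t_0>0$ there are $C,c,\delta>0$ such that
\[
\|P_{s+\ii t}^n\|_\cH\le C\jt^Ce^{-cn},\qquad n\ge0,\quad |s-\alpha|\le\delta,\quad |t|\ge t_0 .
\]
\end{theorem}

Nothing is assumed here about the Lyapunov exponent. After multiplying $A$ by a constant, the theorem therefore applies at any positive exponent for which the moment conditions hold.

Finally, consider the stationary GARCH process
\[
X_n=\sigma_nZ_n,\qquad \sigma_n^2=\omega+\sum_{i=1}^d\big(a_iX_{n-i}^2+b_i\sigma_{n-i}^2\big),
\]
with i.i.d.\ $Z_n$, $\omega>0$, $a_i,b_i\ge0$ and $d\ge2$. Its regular variation was proved in \cite{BaDM}. The variable $\sigma_n^2$ is the first coordinate of the solution of \eqref{sre} with
\begin{equation}\label{garchA}
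(A_nx)_j=(a_jZ_{n-1}^2+b_j)x_1+x_{j+1},\quad x_{d+1}=0,\qquad B_n=\omega e_1 .
\end{equation}

\begin{corollary}\label{cor:garch}
Suppose that $a_1+b_1>0$, $a_d+b_d>0$, and that the polynomials $\sum a_iu^i$ and $1-\sum b_iu^i$ have no common zero. Suppose also that $Z_0^2$ has infinite support, that $\E|Z_0|^{2\alpha+2\eta}+\E|Z_0|^{-\eta}<\infty$, and that the matrices \eqref{garchA} satisfy {\rm[A1]}. Then, for some $c,\delta>0$,
\[
\P(X_n^2>x)=cx^{-\alpha}+O(x^{-\alpha-\delta}).
\]
\end{corollary}

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

By Lemma \ref{lem:strip} it suffices to prove (D), so in this section $z=\alpha+\ii t$. The Cauchy--Schwarz inequality gives $\E\|A\|^\alpha D(A)^\eps<\infty$. We write $y$ for column vectors and $v$ for row vectors, and set
\[
\Theta(g)=\|g\|^{\alpha-2\eps}\|\wedge^2g\|^\eps .
\]

\subsection{Change of measure}
The next lemma is essentially contained in \cite{GL}. We include a short proof.

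\begin{lemma}\label{lem:eigen}
There are symmetric probability measures $\nu$ on unit columns and $\nu^*$ on unit rows that vanish on proper subspaces and satisfy
\begin{equation}\label{eig}
\int\E f(Ay)\,\nu(dy)=\int f\,d\nu,\qquad \int\E f(vA)\,\nu^*(dv)=\int f\,d\nu^*
\end{equation}
for all even, $\alpha$-homogeneous, locally bounded Borel functions $f$. The functions $\varphi(y)=\int|vy|^\alpha\nu^*(dv)$ and $\varphi^*(v)=\int|vy|^\alpha\nu(dy)$ are comparable with $|y|^\alpha$ and $|v|^\alpha$. Moreover,
\begin{equation}\label{wedge}
\E\|\Pi_n\|^\alpha\le C,\qquad \E\|\wedge^2\Pi_n\|^{\alpha/2}+\E\Theta(\Pi_n)\le Ce^{-cn}.
\end{equation}
\end{lemma}
\begin{proof}
The Schauder--Tychonoff theorem on projective space gives an eigenmeasure $\nu$ with some eigenvalue $\lambda>0$. Its support spans an invariant subspace, hence all of $\R^d$. So $\int|gy|^\alpha d\nu\asymp\|g\|^\alpha$ and $\lambda^n\asymp\E\|\Pi_n\|^\alpha$. It follows that $\lambda=1$ and that the first bound in \eqref{wedge} holds. The same argument gives $\nu^*$. By \eqref{eig}, $\E\varphi(Ay)=\varphi(y)$ and $\E\varphi^*(vA)=\varphi^*(v)$.

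Suppose that $\nu$ charges a proper subspace, and consider charged subspaces $S$ of minimal dimension. Put
\[
\mu(S)=\max_{|v|=1}\frac1{\varphi^*(v)}\int_S|vy|^\alpha\,\nu(dy)\le C\nu(S).
\]
These subspaces are $\nu$-disjoint, so $\mu$ has a finite nonempty set of maximizers. For a maximizer $S$ and a maximizing $v$, \eqref{eig} gives
\[
\mu(S)\varphi^*(v)\le\E\big[\mu(A^{-1}S)\varphi^*(vA)\big].
\]
Thus $A^{-1}S$ is a.s.\ a maximizer, contrary to $\mathcal I(\alpha)$. The proof for $\nu^*$ is the same.

The sequence $\E\|\wedge^2\Pi_n\|^{\alpha/2}$ is bounded and submultiplicative. If it does not decay exponentially, all its terms are at least $1$. In that case
\[
\psi(y,y')=\limsup_n\E|\Pi_ny\wedge\Pi_ny'|^{\alpha/2}
\]
is not identically zero. It is continuous by equicontinuity, it is at most $C|y\wedge y'|^{\alpha/2}$, and $\psi(y,y')\le\E\psi(Ay,Ay')$ by Fatou's lemma. The function $\Psi(y,y')=(\varphi(y)\varphi(y'))^{1/2}$ satisfies the opposite inequality, by Cauchy--Schwarz.

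Let $(y,y')$ maximize $\psi/\Psi$. The two inequalities force $(gy,gy')$ to be a maximizer for every product $g$ of invertible matrices from the support. Hence $\inf_g\rho(gy,gy')>0$. Now let $g_0$ be a proximal product with dominant left eigenvector $v$. By strong irreducibility, the orbit of $v$ is not contained in two hyperplanes, so some product $g$ has $vgy\neq0$ and $vgy'\ne0$. Then $\rho(g_0^ngy,g_0^ngy')\to0$, a contradiction. Finally, the bound on $\E\Theta(\Pi_n)$ follows from H\"older's inequality.
\end{proof}

By compactness,
\begin{equation}\label{proper}
\lim_{a\to0}\ \sup_{|v|=1}\nu\{y:|vy|\le a\}=0 .
\end{equation}

Let $Y_j=\Pi_jY_0$ and $\cF_j=\sigma(Y_0,A_1,\dots,A_j)$. Let $\Q_y$, with expectation $\E_y$, be the law under which $Y_0=y$ and whose density on $\cF_j$ is $\varphi(\Pi_jy)/\varphi(y)$. Under it, $(Y_j)$ is a Markov chain. Put $\Q=\int\Q_y\,\pi(dy)$, where $\pi=\varphi\nu/\nu(\varphi)$, and
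\[
\Delta_{j,i}=\|\wedge^2\Pi_{j,i}\|\,|Y_i|^2/|Y_j|^2 .
\]
For $i\le l\le j$ we have
\begin{equation}\label{Delta}
\tau(\Pi_{j,i})\le\Delta_{j,i}\le\Delta_{j,l}\Delta_{l,i}.
\end{equation}
Under $\Q$ or $\Q_y$, \eqref{wedge} gives
\begin{equation}\label{forward}
\E[\Delta_{j,i}^\eps\mid\cF_i]\le Ce^{-c(j-i)},\qquad \E[D(A_{j+1})^\eps\mid\cF_j]\le C .
\end{equation}

We also need to read the walk backwards. For a fixed horizon $n$, we realize $\Q$ as the law of $(Y_0,A_1,\dots,A_n,V_n)$ with density proportional to $|V_n\Pi_nY_0|^\alpha$ with respect to $\nu\otimes\P\otimes\nu^*$. Let $V_i=V_n\Pi_{n,i}$ and $\cB_i=\sigma(A_{i+1},\dots,A_n,V_n)$.

By \eqref{eig}, given $\cB_j$, the direction $y$ of $Y_i$ and the matrices $A_{i+1},\dots,A_j$ have joint density
\[
|V_j\Pi_{j,i}y|^\alpha/\varphi^*(V_j)\le C|\Pi_{j,i}y|^\alpha
\]
with respect to $\nu\otimes\P$. Consequently,
\begin{equation}\label{backward}
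\Q(Y_j\in\cdot\mid\cB_j)\le C\nu\ \text{ on directions},\qquad \E_\Q[\Delta_{j,i}^\eps\mid\cB_j]\le Ce^{-c(j-i)} .
\end{equation}

\subsection{The walk does not stay in sparse sets}
A set $G$ of directions is \emph{$(r,K)$-sparse} if $\rho(y,y')\notin[r,Kr]$ for all $y,y'\in G$.

\begin{lemma}\label{lem:sparse}
There are $K\geq1$, $L\in\mathbb N$ and $c>0$ with the following property. Let $r$ be small, $m=\lceil\log(1/r)\rceil$ and $n=2mL$. For all $(r,K)$-sparse Borel sets $G_0,\dots,G_{n-1}$,
\[
\Q\big(\#\{j<n:Y_j\notin G_j\}<cm\big)\le3e^{-cm}.
\]
\end{lemma}
\begin{proof}
We choose constants $a$, $L$ and $K_1$, in this order, and put $K=K_1/(3a^4)$ and $r_1=r/(3a^2)$. We assume that $r_1\le1$.

{\bf Step 1. One scale.} By \eqref{proper} and \eqref{backward} there is $a\in(0,1/3)$ such that every conditional law $\mu$ of $Y_j/|Y_j|$ given $\cB_j$ satisfies $\mu(|vy|\le3a)\le0.01$ for all unit rows $v$.

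Let $g$ be invertible and $\tau=\tau(g)$. Let $v_1,v_2$ be its first two right singular vectors, written as rows. For unit $y,y'$ we have $|gy|\ge\|g\||v_1y|$ and
\begin{equation}\label{two}
\tau\,\big|(v_1y)(v_2y')-(v_2y)(v_1y')\big|\le\rho(gy,gy')\le\frac{\tau\|g\|^2\rho(y,y')}{|gy||gy'|}.
\end{equation}
The expression inside the modulus is a linear form in $y'$ of norm at least $|v_1y|$. Hence, for $y,y'$ independent with law $\mu$, with probability at least $0.97$,
\[
9a^2\tau\le\rho(gy,gy')\le\tau/(9a^2).
\]

Suppose that no two points of a set $G$ are at a distance in $[3a^2\tau,\tau/a^2]$. On the event above, $gy$ and $gy'$ cannot both be at distance less than $3a^2\tau$ from $G$. Therefore $\mu(\rho(gy,G)<3a^2\tau)\le\sqrt{0.03}$. For $l=1,2,3$ define
\[
\Omega_l(g,G)=\big\{y:\ |gy|\ge la\|g\||y|,\ \ \rho(gy,G)\ge la^2\tau\big\},
\]
with $\rho(\cdot,\emptyset)=\infty$. We have shown that $\mu(\Omega_3)\ge0.8$. The upper bound in \eqref{two} also gives, for $l=1,2$,
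\begin{equation}\label{stable}
y\in\Omega_{l+1},\quad \rho(y,y')\le a^4\quad\Longrightarrow\quad y'\in\Omega_l .
\end{equation}

{\bf Step 2. Trials.} For $1\le k\le m$, let $J_k$ be the first $j\in[kL,n-1]$ with $\tau(\Pi_{j+1,kL})<r_1$. If there is no such $j$, let $J_k=n-1$. Put $g_k=\Pi_{J_k,kL}$, so that $\tau(g_k)\ge r_1$. Let $G_k'=G_{J_k}$ if $\tau(g_k)\le K_1r_1$, and $G'_k=\emptyset$ otherwise. The pair $(g_k,G_k')$ is $\cB_{kL}$-measurable. By our choice of $K$ and $r_1$, Step 1 applies to it.

Write $\Delta_k=\Delta_{kL,(k-1)L}$ for $k\le 2m$. Let $\hat Y_k$ be a first left singular vector of $\Pi_{kL,(k-1)L}$. It is $\cB_{(k-1)L}$-measurable, and
\[
\rho(Y_{kL},\hat Y_k)\le\sigma_2(\Pi_{kL,(k-1)L})\,|Y_{(k-1)L}|/|Y_{kL}|\le\Delta_k^{1/2}.
\]
For large $L$, \eqref{backward} gives $\Q(\Delta_k>a^8\mid\cB_{kL})\le0.1$. By Step 1 and \eqref{stable},
\[
\Q\big(\hat Y_k\in\Omega_2(g_k,G'_k)\bigm|\cB_{kL}\big)\ge0.7 .
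\]
Apply Azuma's inequality along the backward filtration. Outside an event of probability $e^{-cm}$, at least $0.6m$ of these $m$ events occur.

{\bf Step 3. Regular indices.} Let $x_k=(2+\log(\Delta_k/a^8))^+$. By \eqref{forward},
\[
\E_\Q[e^{\eps x_k}\mid\cF_{(k-1)L}]\le1+Ce^{-cL}.
\]
Fix $L$ so large that, by Markov's inequality, $\sum_{k\le2m}x_k\le m/20$ outside an event of probability $e^{-cm}$.

Call $k\le m$ \emph{regular} if $x_k\le1$ and $x_{k+1}+\dots+x_{k'}\le k'-k$ for all $k<k'\le2m$. At most $\sum x_k$ indices violate the first requirement. Those violating the second are covered, greedily from the left, by disjoint intervals $[k,k')$ with $k'-k<x_{k+1}+\dots+x_{k'}$. So at most $2\sum x_k\le m/10$ indices are irregular. For regular $k$, \eqref{Delta} gives
\begin{equation}\label{regular}
\Delta_k\le a^8,\qquad \Delta_{k'L,kL}\le e^{-(k'-k)}\quad(k<k'\le2m).
\end{equation}
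Call $k$ \emph{successful} if it is regular and $\hat Y_k\in\Omega_2(g_k,G'_k)$. There are at least $m/2$ successful indices. For each of them, $Y_{kL}\in\Omega_1(g_k,G_k')$ by \eqref{stable}.

{\bf Step 4. Multiplicities.} Let $k$ be successful. By \eqref{regular}, $\tau(\Pi_{n,kL})\le e^{-m}<r_1$, so the level $r_1$ is crossed at time $J_k+1$. Since $\tau(g'g)\ge\tau(g)/D(g')$, we get $\tau(g_k)\le D(A_{J_k+1})r_1$. Since $Y_{kL}\in\Omega_1$, we also have $\Delta_{J_k,kL}\le\tau(g_k)/a^2$.

If $k<k'$ are successful and $J_k=J_{k'}=j$, it follows that
\[
r_1\le\tau(g_k)\le\Delta_{j,k'L}\,\Delta_{k'L,kL}\le a^{-2}D(A_{j+1})\,r_1\,e^{-(k'-k)}.
\]
So at most $N_{j+1}=1+\log(D(A_{j+1})/a^2)$ successful indices have $J_k=j$.

The conditional expectation of $\exp(\eps N_j\mathbf 1_{\{D(A_j)>K_1\}})$ given $\cF_{j-1}$ is at most
\[
1+C\,\E\big[\|A\|^\alpha D(A)^\eps;\,D(A)>K_1\big].
\]
Fix $K_1$ so large that $\sum_{j\le n}N_j\mathbf 1_{\{D(A_j)>K_1\}}\le m/4$ outside an event of probability $e^{-cm}$. Then at least $m/4$ successful indices have $D(A_{J_k+1})\le K_1$. For them $G'_k=G_{J_k}$, and hence $Y_{J_k}=g_kY_{kL}\notin G_{J_k}$. Among these times $J_k$, at least $m/(4+4\log(K_1/a^2))$ are distinct.
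\end{proof}

\subsection{Cancellation}
Let $|t|$ be large and $r=1/|t|$, and take $K,m,n$ from Lemma \ref{lem:sparse}. Let $f$ be $z$-homogeneous, even or odd, with $\|f\|_\infty\le1$ and $[f]\le|t|^\eps$. For $0\le j\le2n$ put
\[
F_j=P^{2n-j}f,\qquad H_j=|F_j|^2/\varphi^2 .
\]
Then $H_j$ is a continuous function of the direction, and $H_j\le C$. Under $\Q_y$, the sequence
\[
M_l=F_{j+l}(Y_l)/\varphi(Y_l)
\]
is a martingale with $|M_l|^2=H_{j+l}(Y_l)$. Given $b,c_0>0$, define for $j<n$
\[
G_j=\big\{y:\ H_j(y)>|t|^{-c_0},\ \ \E_yH_{j+l}(Y_l)<e^{bl}H_j(y)\ \text{for }1\le l\le2n-j\big\}.
\]
These are the directions at which $H_j$ is not yet small and no gain is visible at any later time.

\begin{lemma}\label{lem:cancel}
There are $b,c_0>0$ such that, for all large $|t|$ and all $f$ as above, every $G_j$ is $(r,K)$-sparse.
\end{lemma}
\begin{proof}
Suppose that $y,y'\in G_j$ and $\rho(y,y')\in[r,Kr]$. By symmetry assume $H_j(y')\ge H_j(y)$. Choose representatives with
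\[
|y|=1,\qquad y'=y+\xi/t,\qquad \xi\perp y,\qquad 1\le|\xi|\le2K .
\]
For a matrix $g$ with $d$ columns and $gy\ne0$, write $g\xi=\beta(g)gy+\zeta(g)$ with $\zeta(g)\perp gy$. If $g$ is square and $g'gy\neq0$, then
\begin{equation}\label{beta}
|\zeta(g)|\le\frac{2K\|\wedge^2g\|}{|gy|},\qquad |\beta(g'g)-\beta(g)|\le\frac{\|g'\|\,|\zeta(g)|}{|g'gy|}.
\end{equation}
Put $u_l=e^{\ii\beta(\Pi_l)}$.

{\bf Step 1. The phase $u_N$ is not constant.} For a row $v$ we have $\beta(v)=v\xi/vy$. By \eqref{eig} and the definition of $\varphi$,
\begin{align*}
\chi(y,\xi):=\frac1{\varphi(y)}\int|vy|^\alpha e^{\ii\beta(v)}\nu^*(dv)
&=\frac1{\varphi(y)}\int\E\big[|v\Pi_Ny|^\alpha e^{\ii\beta(v\Pi_N)}\big]\nu^*(dv),\\
\E_yu_N&=\frac1{\varphi(y)}\int\E\big[|v\Pi_Ny|^\alpha e^{\ii\beta(\Pi_N)}\big]\nu^*(dv).
\end{align*}
Use \eqref{beta} with $g'=v$, and $|e^{\ii x}-1|\le2|x|^\eps$. This shows that the two expressions differ by at most $C\E\Theta(\Pi_N)\le Ce^{-cN}$.

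Each level set of $v\xi/vy$ lies in a hyperplane, and $\nu^*$ does not charge hyperplanes. So $|\chi|<1$. As $\chi$ is continuous on the compact set of admissible pairs $(y,\xi)$, there is $c_1\in(0,1/4)$ such that
\begin{equation}\label{nondeg}
|\E_yu_N|\le1-4c_1\qquad\text{for all large }N,
\end{equation}
uniformly in $(y,\xi)$. We take $b=c_1/N$, with $N$ to be fixed below.

{\bf Step 2. Comparison of $y'$ with $y$.} Let $g=\Pi_{2n-j}$ and $\lambda=1+\beta(g)/t$, so that $gy'=\lambda gy+\zeta(g)/t$.

If $|gy|<|t|^{-1/4}\|g\|$, then $|f(gy)|+|f(gy')|\le C|t|^{-\alpha/4}\|g\|^\alpha$. Otherwise $|gy'|\le2|gy|$ and $|\beta(g)|\le2K|t|^{1/4}$. In that case $\lambda>0$ and $\lambda^z=e^{\ii\beta(g)}+O(|t|^{-1/2})$, and \eqref{beta} together with $[f]\le|t|^\eps$ gives
\[
|f(gy')-\lambda^zf(gy)|\le C\Theta(g).
\]
Take expectations, and use \eqref{wedge} and $2n-j\ge\log|t|$. For some $c_0>0$ that does not depend on $N$, we obtain
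\begin{equation}\label{compare}
\big|F_j(y')-\varphi(y)\,\E_y[u_{2n-j}M_{2n-j}]\big|\le C|t|^{-c_0}.
\end{equation}
This fixes $c_0$. Since $y\in G_j$, the right side is at most $C|t|^{-c_0/2}H_j(y)^{1/2}$.

{\bf Step 3. Removing the distant future.} By the martingale property,
\[
\E_y[u_{2n-j}M_{2n-j}]=\E_y[u_NM_N]+\sum_{l=N+1}^{2n-j}\E_y[(u_l-u_{l-1})M_l].
\]
By \eqref{beta}, $|u_l-u_{l-1}|\le\min(2,\,2K\Delta_{l-1,0}D(A_l))$. Hence $\E_y|u_l-u_{l-1}|^2\le Ce^{-cl}$ by \eqref{forward}. Since $y\in G_j$, we have $\E_y|M_l|^2\le e^{bl}H_j(y)$. For large $N$ the sum is therefore at most $Ce^{-cN}H_j(y)^{1/2}$ in modulus.

Combine this with \eqref{compare}, with $H_j(y')\ge H_j(y)$, and with $\varphi(y')/\varphi(y)\to1$. Fixing $N$ large and then taking $|t|$ large, we get
\[
|\E_y[u_NM_N]|^2\ge(1-c_1)H_j(y).
\]
Also $|\E_yM_N|^2=H_j(y)$. The Gram matrix of $1$ and $\bar u_N$ in $L^2(\Q_y)$ has norm $1+|\E_yu_N|$. So \eqref{nondeg} yields
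\begin{align*}
(2-c_1)H_j(y)&\le|\E_yM_N|^2+|\E_y[u_NM_N]|^2\\
&\le(2-4c_1)\,\E_y|M_N|^2\le(2-4c_1)e^{c_1}H_j(y).
\end{align*}
This is impossible, because $(2-4c_1)e^{c_1}\le2e^{-c_1}<2-c_1$.
\end{proof}

\subsection{Conclusion of the proof}
{\bf High frequencies.} Let
\[
T_j=\exp\big(-b\,\#\{i:\ j\le i<n,\ Y_i\notin G_i\}\big).
\]
We claim that, with $C_1$ a common bound for the functions $H_j$,
\begin{equation}\label{induction}
H_j(Y_j)\le C_1\E_\Q[T_j\mid\cF_j]+|t|^{-c_0},\qquad 0\le j\le2n .
\end{equation}
For $j\ge n$ this is clear, since $T_j=1$. For $j<n$ we use backward induction. There are three cases.
\begin{itemize}
\item If $Y_j\in G_j$, then $T_j=T_{j+1}$, and $H_j(Y_j)\le\E_\Q[H_{j+1}(Y_{j+1})\mid\cF_j]$ by Jensen's inequality.
\item If $H_j(Y_j)\le|t|^{-c_0}$, there is nothing to prove.
\item Otherwise $H_j(Y_j)\le e^{-bl}\E_\Q[H_{j+l}(Y_{j+l})\mid\cF_j]$ for some $l\ge1$, and $e^{-bl}T_{j+l}\le T_j$.
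\end{itemize}
This proves \eqref{induction}. Lemmas \ref{lem:sparse} and \ref{lem:cancel} give $\E_\Q T_0\le C|t|^{-c}$. Hence $\int H_0\,d\pi\le C|t|^{-c}$, and
\begin{equation}\label{L1}
\int|P^{2n}f|\,d\nu\le C|t|^{-c}.
\end{equation}

We next pass to the supremum. Let $F$ be $z$-homogeneous and even or odd, let $g=\Pi_l$, and let $|y|=1$. By \eqref{proper}, the unit vectors $y'$ with $|gy'|\ge c\|g\|$ have $\nu$-measure at least $1/2$. For such $y'$ we can write $gy=\lambda gy'+\zeta$ with $|\lambda|\le C$ and $|\zeta|\le C\|\wedge^2g\|/\|g\|$. Thus $|F(gy)|\le C|F(gy')|+C[F]\Theta(g)$. Integrating and using \eqref{eig},
\begin{equation}\label{sup}
\|P^lF\|_\infty\le C\int|F|\,d\nu+Ce^{-cl}[F].
\end{equation}

Put $\|F\|_t=\max(\|F\|_\infty,|t|^{-\eps}[F])$. Lemma \ref{lem:DF} and \eqref{wedge} give
\[
\|P^lF\|_t\le Ce^{-cl}\|F\|_t+C\|F\|_\infty .
\]
Together with \eqref{L1} and \eqref{sup}, this shows that
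\[
\|P^{2n+2l}\|_t\le C|t|^{-c}+C|t|^\eps e^{-cl};
\]
a general function is split into its even and odd parts. Take $l$ to be a large multiple of $\log|t|$. Then some power of $P$ of order $O(\log|t|)$ has norm at most $|t|^{-c}$, while all powers have norm at most $C$. Iteration gives \eqref{D} for $s=\alpha$ and all large $|t|$.

{\bf Bounded frequencies.} Fix $t\ne0$. The operator $P_z$ is power bounded. By Lemma \ref{lem:DF} and Hennion's theorem, its essential spectral radius is less than $1$. If its spectral radius were $1$, we would have $Pf=\lambda f$ with $|\lambda|=1$ and $f\neq0$.

Normalize $u=f/\varphi$ so that $\max|u|=|u(y)|=1$ for some $y$. Then $u(Y_l)=\lambda^lu(y)$ holds $\Q_y$-a.s. So the $(\alpha+\ii kt)$-homogeneous H\"older function $f_k=\varphi u^k$ satisfies $|P^lf_k(y)|=\varphi(y)$ for all $l$. For large $k$ this contradicts the high frequency bound.

The spectral radius is therefore less than $1$. Continuity of $t\mapsto P_{\alpha+\ii t}$ gives \eqref{D} uniformly on compact subsets of $\R\setminus\{0\}$. \qed

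\section{Proof of Theorems \ref{thm:irr} and \ref{thm:block}}\label{sec:tails}

We assume [A1]--[A4]. Theorem \ref{thm:irr} corresponds to $p=q=1$. Note that $\E\|\Pi_n\|^s\le1+\E\|\Pi_n\|^\alpha=e^{o(n)}$ for $s\le\alpha$.

\subsection{The second exterior power}

\begin{lemma}\label{lem:wedge}
For $\alpha/2\le s\le\alpha$ and $\theta\in\{\eps/2,\eps\}$,
\begin{equation}\label{wedge2}
\E\big(\|\Pi_n\|^{s-2\theta}\|\wedge^2\Pi_n\|^\theta\big)\le Ce^{-cn}.
\end{equation}
\end{lemma}
\begin{proof}
By H\"older's inequality and submultiplicativity, it suffices to find one $n$ with $\E\|\wedge^2\Pi_n\|^{\alpha/2}<1$. A diagonal conjugation makes the off-diagonal blocks as small as we like. By dominated convergence we may therefore assume that $A$ is block diagonal. It remains to prove the exponential decay of
\[
\E\|\wedge^2\Pi^{(i)}_n\|^{\alpha/2}\qquad\text{and}\qquad \E\big(\|\Pi^{(i)}_n\|\,\|\Pi^{(j)}_n\|\big)^{\alpha/2},\quad i\ne j.
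\]
If a non-critical block is involved, this follows from Cauchy--Schwarz. For the first quantity and a critical block it is \eqref{wedge}.

Let $i\ne j$ be critical. Take $\varphi_i,\varphi_j$ from Lemma \ref{lem:eigen}, or $|\cdot|^\alpha$ for a scalar block. Put
\[
\Psi_n(y,y')=\E\big(\varphi_i(\Pi_n^{(i)}y)\,\varphi_j(\Pi^{(j)}_ny')\big)^{1/2}.
\]
By Cauchy--Schwarz, the continuous functions $\Psi_n/\Psi_0$ are nonincreasing in $n$. If $\max\Psi_n/\Psi_0<1$ for some $n$, iteration gives the required decay.

Otherwise, by compactness, there is $(y,y')$ with $\Psi_n(y,y')=\Psi_0(y,y')$ for all $n$. Equality in Cauchy--Schwarz gives $|g^{(i)}y|\asymp|g^{(j)}y'|$ for $g\in\Gamma$. Apply this to $gg'$, with $g'$ ranging over a finite subset of $\Gamma$ whose images of $y$ and of $y'$ span the two blocks. We get $\|g^{(i)}\|\asymp\|g^{(j)}\|$ on $\Gamma$. Taking powers of $g$ contradicts [A4].
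\end{proof}

\subsection{The resolvent}
Let $R_z=(I-P_z)^{-1}$. For $s<\alpha$ it is given by the Neumann series. By \eqref{wedge2}, Lemma \ref{lem:DF} and Hennion's theorem, $I-P_z$ is a Fredholm operator for $z$ near $\alpha$. By the analytic Fredholm theorem, $R_z$ is meromorphic near $\alpha$. The same holds for any submatrix formed by consecutive diagonal blocks.

\begin{lemma}\label{lem:blocks}
The matrix $A$ has property {\rm(D)}, and the pole of $R_z$ at $\alpha$ has order at most $q$.
\end{lemma}
\begin{proof}
{\bf Step 1. One block.} A non-critical block has (D) by \eqref{norms}. A critical block satisfying $\mathcal I(\alpha)$ has it by Theorem \ref{thm:gap}.

For a scalar block, $P_z$ is diagonal on even and odd functions, with eigenvalues $\E|A|^z$ and $\E\,\mathrm{sgn}(A)|A|^z$. Under $\mathcal C(\alpha)$ the first is bounded away from $1$ in modulus for $s=\alpha$, $|t|\ge t_0$. So is the second, because every unimodular random variable $u$ satisfies $1-|\E u^2|\le4(1-|\E u|)$.

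For a critical block, $\E\|\Pi_n\|^\alpha\le C$. H\"older's inequality between the exponents $\alpha/2$ and $\alpha$ gives $\E\|\Pi_n\|^s\le Ce^{-c(\alpha-s)n}$. So the pole is at most simple. A non-critical block has no pole.

{\bf Step 2. An inequality for extensions.} We continue by induction on the number of blocks. Split $x=(x',x'')$ so that $\{x''=0\}$ is invariant. Use primes and double primes for the objects attached to the two diagonal parts. For $\alpha/2\le s\le\alpha$, $z$-homogeneous $F$ and $|x|=1$, we claim that
\begin{equation}\label{star}
|P^nF(x)-P^nF(0,x'')|\le2\,\E\|\Pi_n\|^s\,\|F(\cdot,0)\|_\infty+Ce^{-cn}[F].
\end{equation}
Indeed, let $g=\Pi_n$. The vectors $gx$ and $g(0,x'')$ differ by $(g'x',0)$ and have the same second component $g''x''$. We may compare the two values of $F$ directly, or compare each with a value on $\{x''=0\}$. So they differ by at most
\[
2\|g\|^s\|F(\cdot,0)\|_\infty+2[F]\,\|g\|^{s-\eps}\min(|g'x'|,|g''x''|)^\eps .
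\]
Since $|g'x'|\,|g''x''|\le\|\wedge^2g\|$, the claim follows from \eqref{wedge2}.

{\bf Step 3. Property (D).} Let $s=\alpha$, $|t|\ge t_0$ and $[f]\le1$. Say that a quantity is \emph{small} if it is at most $C\jt^Ce^{-cn}$. Factors $e^{o(n)}$ preserve smallness.

By (D) for $A'$, the restriction of $P^nf$ to $\{x''=0\}$ is small. Let $\bar F(x'')=P^{2n}f(0,x'')$, so that $[\bar F]\le e^{o(n)}$. By \eqref{star}, $P^{2n}f(x)-\bar F(x'')$ is small on the unit sphere. Hence so is $P^{3n}f(x)-(P'')^n\bar F(x'')$. The last term is small by (D) for $A''$. Thus $\|P^{3n}f\|_\infty$ is small, and by Lemma \ref{lem:DF} so is $[P^{4n}f]$. This proves (D).

{\bf Step 4. The pole.} Let $k,k',k''$ be the orders of the poles for $A,A',A''$. Take $z=\alpha-\sigma$ with $\sigma\downarrow0$, let $[f]\le1$, and put $F=R_zf$. Then $[F]\le C\sigma^{-k}$ and $\|F(\cdot,0)\|_\infty\le C\sigma^{-k'}$.

Use the identity $F=\sum_{l<n}P^lf+P^nF$ and \eqref{star}, with $n$ a large multiple of $\log(1/\sigma)$. For $\bar F=F(0,\cdot)$ this gives
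\[
|F(x)-\bar F(x'')|\le\sigma^{-k'-o(1)}|x|^z .
\]
Substitution in $F=f+PF$ yields $\|\bar F-P''\bar F\|_\infty\le\sigma^{-k'-o(1)}$. The operator $R''_z$ is positive, so its norm on bounded functions is $\|R_z''\mathbf 1\|_\infty\le C\sigma^{-k''}$. It follows that $\|F\|_\infty\le\sigma^{-k'-k''-o(1)}$.

Finally, the same identity with a fixed large $n$, together with Lemma \ref{lem:DF}, gives $[F]\le C+C\|F\|_\infty$. Therefore $k\le k'+k''$.
\end{proof}

Choose $t_0$ so small that $\alpha$ is the only possible pole in the disc $|z-\alpha|\le2t_0$, and apply Lemma \ref{lem:strip}. We obtain $\delta_1\in(0,\eps)$ such that $R_z$ is holomorphic for $|s-\alpha|\le\delta_1$, $z\ne\alpha$. In this strip $\|R_z\|_\cH\le C\jt^C$ for $|t|\ge t_0$.

\subsection{From the resolvent to the tail}
Let $h$ be a gauge and $f_z=h^z$. By \eqref{elem}, $[f_z]\le C\jt^\eps$. Put $F_z=R_zf_z$. For $s<\alpha$, the equation $W\stackrel d=AW+B$ gives Goldie's identity
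\begin{equation}\label{goldie}
\mathcal M(z):=\E h(W)^z=\E\big[F_z(AW+B)-F_z(AW)\big].
\end{equation}
For any $z$-homogeneous $F$,
\[
\E|F(AW+B)-F(AW)|\le[F]\,\E\big[(|AW|+|B|)^{s-\eps}|B|^\eps\big].
\]
The right side is finite for $s<\alpha+\eps$, by [A2] and the independence of $W$ and $(A,B)$. So \eqref{goldie} continues $\mathcal M$ to the strip $|s-\alpha|\le\delta_1$. Its only singularity there is a pole at $\alpha$ of order at most $q$, and $|\mathcal M(z)|\le C\jt^C$ for $|t|\ge t_0$. All bounds are uniform in $h$.

Let $U$ be independent of $W$, with a smooth density supported in $[0,1]$, and put $\phi(z)=\E e^{zU}$. For $\sigma\in(0,1)$ and $u\ge0$, Laplace inversion gives
\[
S(u):=\P(\log h(W)+\sigma U>u)=\frac1{2\pi\ii}\int_{s=\alpha-\delta_1}\mathcal M(z)\phi(\sigma z)e^{-uz}\frac{dz}z .
\]
Define the polynomial $Q_h$, of degree at most $q-1$, by
\[
e^{-\alpha u}Q_h(u)=-\operatorname{Res}_{z=\alpha}\big(\mathcal M(z)e^{-uz}/z\big).
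\]
The function $\phi(\sigma z)$ decays faster than any power of $\sigma|t|$, and near $\alpha$ it equals $1+O(\sigma)$. Moving the contour to $s=\alpha+\delta_1$, we obtain, for some $C_2$,
\[
S(u)=e^{-\alpha u}\Big(Q_h(u)+O\big(\sigma(1+u)^{q}\big)+O\big(\sigma^{-C_2}e^{-\delta_1u}\big)\Big).
\]
Now use $S(u+\sigma)\le\P(h(W)>e^u)\le S(u)$ with $\sigma=e^{-\delta_1u/(C_2+1)}$. This proves the expansions in both theorems, for any $\delta<\delta_1/(C_2+1)$.

It remains to prove non-triviality. Suppose that $Q_{|\cdot|}\equiv0$, so that $\E|W|^\alpha<\infty$. Let $W',W''$ be copies of $W$, independent of each other and of the coefficients. The vector $A_1\cdots A_n(W'-W'')$ tends to $0$ in probability, and it is a difference of two vectors distributed as $W$. By uniform integrability, its $\alpha$-th moment tends to $0$. If $W$ is not concentrated on an affine hyperplane, that moment is at least $c\,\E\|\Pi_n\|^\alpha\ge c$, a contradiction.

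Under $\mathcal I(\alpha)$, the affine hull of the support of $W$ is a.s.\ invariant under $x\mapsto Ax+B$. So it is either $\R^d$ or a common fixed point. This gives the last assertion of Theorem \ref{thm:irr}. \qed

\section{On the GARCH process}\label{sec:garch}

\begin{proof}[Proof of Corollary \ref{cor:garch}]
Write $A(x)=A(0)+x\,ae_1^T$ for the matrix \eqref{garchA} at $Z^2=x$, where $a=(a_j)$. Its determinant is $\pm(a_dx+b_d)$, and $\|A(x)^{-1}\|\le C(x+x^{-1})$. So the moment conditions hold, with a smaller $\eta$. For $x>0$ the matrix $A(x)$ is nonnegative and primitive, hence proximal.

Let $V\ne0$ be invariant under $A(x)$ for two values of $x$. Then it is invariant under $A(0)$ and $ae_1^T$. Since $A(0)$ shifts the coordinates of vectors in $e_1^\perp$, the space $V$ is not contained in $e_1^\perp$. Hence $a\in V$. If $V\ne\R^d$, some complex left eigenvector $(\lambda^{d-j})_j$ of $A(0)$ annihilates $a$. This means that
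\[
\sum_ja_j\lambda^{d-j}=0,\qquad \lambda^d=\sum_jb_j\lambda^{d-j},
\]
which our hypotheses exclude. So $V=\R^d$.

Suppose now that there is a finite invariant family of nonzero proper subspaces. Take one of minimal dimension, so that its members intersect pairwise trivially. Two positive values $x_0,x_1$ in the support induce the same permutation of the family. The members span $\R^d$, so one of them, $V$, is not annihilated by the left Perron vector of $A(x_0)$. As $V$ is invariant under a power of $A(x_0)$, it contains the right Perron vector. Therefore $A(x_0)V=V$, and then $A(x_1)V=V$, a contradiction. Thus $\mathcal I(\alpha)$ holds.

A common fixed point would have first coordinate $0$, whereas $\sigma_n^2\ge\omega$. So $c_{|\cdot|}>0$. The $j$-th coordinate of $W_n$ is nonnegative and at most $\sigma^2_{n+j-1}$. Hence Theorem \ref{thm:irr} with $h(x)=x_1^+$ gives
\[
|\P(\sigma_n^2>x)-c'x^{-\alpha}|\le Cx^{-\alpha-\delta}
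\]
with $c'>0$. This bound extends trivially to all $x>0$, and we may assume $\delta\le\eta$. Conditioning on $Z_n$, which is independent of $\sigma_n$, completes the proof with $c=c'\,\E|Z_0|^{2\alpha}$.
\end{proof}

\medskip
\noindent{\bf List of symbols.}
\begin{enumerate}
\item $\Pi_{j,i}=A_j\cdots A_{i+1}$; $\kappa(s)$ is the growth rate of $\E\|\Pi_n\|^s$.
\item $\tau(g)=\sigma_2/\sigma_1$, $D(g)=\|g\|\|g^{-1}\|$, $\Theta(g)=\|g\|^{\alpha-2\eps}\|\wedge^2g\|^\eps$.
\item $\rho$ is the distance between directions; $\eps=\min(1,\eta/2,\alpha/4)$.
\item $P_z$ and $R_z$ are the transfer operator and its resolvent on $\cH$.
\item $\nu,\nu^*,\varphi,\varphi^*$ are the eigenmeasures and eigenfunctions of Lemma \ref{lem:eigen}.
\item $\Q_y,\Q$ are the weighted laws; $\cF_j,\cB_j$ are the forward and backward filtrations.
\item $\Delta_{j,i}=\|\wedge^2\Pi_{j,i}\||Y_i|^2/|Y_j|^2$; $q$ is the number of critical blocks.
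\end{enumerate}

\end{document}
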